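# Multiple Stratonovich integral and Hu–Meyer formula without independent increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rota–Wallstrom theory of multiple integration requires a *good* integrator, that is, one whose powers are $\sigma$-additive. We prove that an arbitrary random measure is good if and only if all its moment measures have bounded variation under some equivalent probability. Dually, the kernels whose Riemann sums are bounded for all random measures are exactly those that factor through Hilbert spaces. For semimartingales we obtain the Hu–Meyer formula up to two sharp thresholds. It holds at order $n$ for all bounded kernels under an $L\log^{n-1}L$ condition on the characteristics. It holds for *every* semimartingale and all kernels with modulus of continuity $\omega$ precisely when $\int_0\omega(\delta)|\log\delta|^{(n-3)/2}\,d\delta/\delta<\infty$. At order two, the continuous martingales that integrate all bounded predictable kernels are characterized by an enlargement of the filtration.

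## 1. Introduction

A kernel $f(t_1,\dots,t_n)$ can be integrated against a Brownian motion in two ways. Itô's integral [8] discards the diagonals. The Stratonovich integral $I_n^S$ of Hu and Meyer [7] keeps them, and therefore satisfies
$$I_n^S(g_1\otimes\cdots\otimes g_n)=I_1^S(g_1)\cdots I_1^S(g_n).$$
Engel [5] and Masani [12] built multiple integrals from products of vector measures. Rota and Wallstrom [18] showed that the passage from one integral to the other is governed by the lattice $\Pi_n$ of partitions of $\{1,\dots,n\}$. On that basis, Farré, Jolis and Utzet [6] proved, for a Lévy process with enough moments, the Hu–Meyer formula
$$I_n^S(f)=\sum_{\sigma\in\Pi_n}I^{\overline\sigma}_{\#\sigma}(f\circ q_\sigma).\tag{1}$$
Here $q_\sigma$ identifies the variables in each block of $\sigma$, and a block of size $r$ is integrated, in the Itô sense, against the $r$th variation of the process.

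The whole theory rests on the hypothesis that the integrator is good. This is true when the increments are independent (Kwapień and Woyczyński [11], Theorem 10.1.1). The problem of dispensing with independence goes back to Meyer [14], who treated martingales whose angle brackets are dominated by a deterministic measure. Ruiz de Chávez [19] extended the construction to a class of semimartingales, and Perkins [15] showed that it can break down for a continuous martingale.

Two questions are thus left. Which integrators can integrate every bounded kernel? Which kernels can be integrated by every integrator? For arbitrary random measures we answer both exactly.

* A random measure $\Phi$ is good if and only if, for some probability $\mathbb Q\sim\mathbb P$, all the set functions $\mathbb E_{\mathbb Q}[\Phi(A_1)\cdots\Phi(A_k)]$ have bounded variation (Theorem 3.1). Formula (1) then holds on an $L^2$ space of kernels.
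* The Riemann sums of $f$ are bounded in probability for all random measures if and only if $f(s)=U(a_1(s_1),\dots,a_n(s_n))$, with $U$ a bounded multilinear form on Hilbert spaces and the $a_j$ bounded (Theorem 3.2).

For a semimartingale $X$ we find explicit conditions, each optimal in its scale.

* Suppose that the characteristics of $X$ have total density $a_t$ with respect to a deterministic measure, and that $(\log(e+a))^{(n-1)/2}$ is $X$-integrable. Then the $n$th product measure exists and (1) holds for all bounded Borel kernels (Theorem 5.1). For a continuous martingale the condition reads
$$\int_0^1\log^{n-1}(e+a_t)\,d\langle X\rangle_t<\infty\quad\text{a.s.}$$
No weaker condition on the size of $a$ suffices (Theorem 5.2).
* With no hypothesis at all on $X$, the integrals in (1) exist and the formula holds whenever the modulus of continuity of $f$ satisfies
$$\int_0^{1/2}\omega(\delta)\Big(\log\frac1\delta\Big)^{(n-3)/2}\frac{d\delta}{\delta}<\infty.\tag{2}$$
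This covers Hölder kernels of every exponent and every order. For each modulus that violates (2) there is a counterexample with a continuous martingale (Theorem 6.1).

The logarithms have a simple origin. A semimartingale can use its past to concentrate its activity at the times where an inner integral is large. Choosing among $N$ places gains a factor $\sqrt{\log N}$ for each inner variable, and Proposition 4.4 shows that nothing more can be gained.

Several of our tools are classical. The change of probability in Theorem 3.1 is modeled on the proof of the Bichteler–Dellacherie theorem. For $n=2$, Theorem 3.2 is essentially Grothendieck's description of Schur multipliers, and its proof uses a separation argument of Pietsch type (see [16]). The chaining in Section 6 is Dudley's [3], and our counterexamples are quantitative relatives of that of Perkins.

Section 2 fixes the notation, and Section 3 treats general random measures. Section 4 contains the basic inequality for semimartingales, which is applied to measures in Section 5 and to continuous kernels in Section 6. Section 7 is devoted to special cases. A localization lemma is left for the Appendix.

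## 2. Preliminaries

### 2.1. Partitions and diagonal sets

Let $S$ be a standard Borel space. We use the notation of [6]. If $\sigma\in\Pi_n$ has blocks $B_1,\dots,B_m$, listed by increasing minima, then $\#\sigma=m$ and $\overline\sigma=(\#B_1,\dots,\#B_m)$. The map $q_\sigma:S^m\to S^n$ places the $j$th argument in all the positions of $B_j$.

Write $S^m_{\widehat0}$ for the set of points with distinct coordinates. The diagonal sets $S^n_\sigma=q_\sigma(S^m_{\widehat0})$ form a partition of $S^n$.

### 2.2. Random measures

A *random measure* is a map $\Phi$ from the Borel sets of $S$ into $L^0(\Omega)$ that is $\sigma$-additive in probability. No moments are assumed. Talagrand [20] and Kalton, Peck and Roberts [10] proved that such a measure is bounded. Combined with Maurey's factorization theorem [13], this has the following known consequence.

**Theorem 2.1.** *For every random measure $\Phi$ there is a random variable $w>0$ such that $\mathbb E[w(\int g\,d\Phi)^2]\le\|g\|_\infty^2$ for every simple function $g$.*

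Hence bounded measurable functions are integrable, and the bounded convergence theorem holds in probability. The little Grothendieck inequality [16] extends the estimate to simple functions $a$ with values in a Hilbert space:
$$\mathbb E\Big[w\Big\|\int a\,d\Phi\Big\|^2\Big]\le\frac\pi2\sup_s\|a(s)\|^2.\tag{3}$$

### 2.3. Product and Itô stochastic measures

A *step kernel* is a function $g$ on $S^n$ that is constant on the products of cells of a finite Borel partition $\mathcal P$ of $S$. For such a kernel put
$$I_n^S(g)=\sum_{C_1,\dots,C_n\in\mathcal P}g(C_1,\dots,C_n)\,\Phi(C_1)\cdots\Phi(C_n).$$

We call $\Phi$ *good up to order $n$* if, for each $k\le n$, there is a random measure $\Phi^{\otimes k}$ on $S^k$ with $\Phi^{\otimes k}(A_1\times\cdots\times A_k)=\prod_i\Phi(A_i)$. It is *good* if this holds for all $n$. When $\Phi$ is good up to order $n$, we write $I_n^S(f)=\int f\,d\Phi^{\otimes n}$ and define the diagonal measures
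$$\Delta_r(A)=\Phi^{\otimes r}(\{(s,\dots,s):s\in A\}),\qquad r\le n.$$

The next statement is implicit in [18] and [6].

**Proposition 2.2.** *Let $\Phi$ be good up to order $n$. For each $\sigma\in\Pi_n$, the product $\Delta_{\#B_1}\otimes\cdots\otimes\Delta_{\#B_m}$ is a random measure. If $I_m^{\overline\sigma}$ denotes the integral against its restriction to $S^m_{\widehat0}$, then (1) holds for every bounded Borel $f$.*

*Proof.* The identity
$$\Phi^{\otimes n}(\{s:(s_i)_{i\in B_j}\in D_j\text{ for all }j\})=\prod_j\Phi^{\otimes\#B_j}(D_j)$$
holds for rectangles $D_j$. Dynkin's lemma, applied to one block at a time, extends it to Borel sets. Taking for $D_j$ subsets of the full diagonals, we see that $C\mapsto\Phi^{\otimes n}(q_\sigma(C))$ is the required product. Thus the term of index $\sigma$ in (1) is $I_n^S(f\mathbf 1_{S^n_\sigma})$, and we sum over $\sigma$. ∎

## 3. Multiple integrals for arbitrary random measures

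### 3.1. Characterization of good random measures

**Theorem 3.1.** *For a random measure $\Phi$, the following are equivalent.*

(a) *$\Phi$ is good.*

(b) *There is a probability $\mathbb Q\sim\mathbb P$ under which each $\Phi(A)$ has all moments and, for every $k$,*
$$\sup_{\mathcal P}\sum_{C_1,\dots,C_k\in\mathcal P}\big|\mathbb E_{\mathbb Q}[\Phi(C_1)\cdots\Phi(C_k)]\big|<\infty.\tag{4}$$

(c) *There are a probability $\mathbb Q\sim\mathbb P$ and finite measures $\Lambda_n$ on $S^n$ such that $\mathbb E_{\mathbb Q}[I_n^S(g)^2]\le\int g^2d\Lambda_n$ for all $n$ and all step kernels $g$.*

*In that case each term of (1) extends to a continuous map from $L^2(\Lambda_n)$ to $L^2(\mathbb Q)$, and (1) holds on $L^2(\Lambda_n)$.*

*Proof.* (a)⇒(b). Let $w_k$ be given by Theorem 2.1 for $\Phi^{\otimes k}$, and choose constants $c_k$ with $\mathbb P(c_kw_k<1)\le2^{-k}$. By the Borel–Cantelli lemma, $w=1\wedge\inf_kc_kw_k$ is a.s. positive. Put $d\mathbb Q=w\,d\mathbb P/\mathbb E w$.

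Then $\mathbb E_{\mathbb Q}[I_k^S(g)^2]\le c_k/\mathbb Ew$ whenever $|g|\le1$. This gives the existence of moments. It also gives (4), because the sum there equals $\mathbb E_{\mathbb Q}[I_k^S(g)]$ for a step kernel with values $\pm1$.

(b)⇒(c). Let $\mu(A_1\times\cdots\times A_{2n})=\mathbb E_{\mathbb Q}\prod_i\Phi(A_i)$. By (4), its variation $|\mu|$ is a finite, symmetric, finitely additive measure on the algebra generated by the rectangles. We show that it is $\sigma$-additive.

The variables $\Phi(A)$ are bounded in $L^4(\mathbb Q)$, so $\Phi$ is $\sigma$-additive in $L^2(\mathbb Q)$. Hence each $\mu(\,\cdot\times C_2\times\cdots\times C_{2n})$ is a signed measure. The first marginal of $|\mu|$ is the supremum of the upward directed family of measures
$$\sum_{C_2,\dots,C_{2n}\in\mathcal P}|\mu(\,\cdot\times C_2\times\cdots\times C_{2n})|,$$
so it is a finite measure. Give $S$ a Polish topology. By inner regularity of the marginals, every rectangle contains a compact rectangle of nearly the same $|\mu|$-mass. Therefore $|\mu|$ is $\sigma$-additive and extends to the Borel sets.

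Let $\Lambda_n$ be its marginal on $n$ coordinates. The Cauchy–Schwarz inequality gives
$$\mathbb E_{\mathbb Q}[I_n^S(g)^2]=\int g\otimes g\,d\mu\le\int|g|\otimes|g|\,d|\mu|\le\int g^2\,d\Lambda_n.$$

(c)⇒(a). Step kernels are dense in $L^2(\Lambda_n)$, so $I_n^S$ extends continuously to that space, and $C\mapsto I_n^S(\mathbf 1_C)$ is $\sigma$-additive.

The last assertion follows because the terms of (1) are $I_n^S(f\mathbf 1_{S_\sigma^n})$. ∎

### 3.2. Kernels integrable by every random measure

Given a finite Borel partition $\{A_i\}$ and points $s_i\in A_i$, consider the Riemann sum
$$\mathcal R(\Phi_1,\dots,\Phi_n)=\sum f(s_{i_1},\dots,s_{i_n})\,\Phi_1(A_{i_1})\cdots\Phi_n(A_{i_n}).$$

**Theorem 3.2.** *For $f:S^n\to\mathbb R$, the following are equivalent.*

(a) *For all random measures $\Phi_1,\dots,\Phi_n$ on a common probability space, the set of Riemann sums of $f$ is bounded in probability.*

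(b) *There are Hilbert spaces $H_j$, bounded maps $a_j:S\to H_j$ and a bounded $n$-linear form $U$ such that $f(s_1,\dots,s_n)=U(a_1(s_1),\dots,a_n(s_n))$.*

*Proof.* Under (b), a Riemann sum equals $U(Z_1,\dots,Z_n)$ with $Z_j=\sum_ia_j(s_i)\Phi_j(A_i)$. The $Z_j$ are bounded in probability by (3), which gives (a). Now assume (a).

*First step: a uniform bound.* Let $\mathcal M$ be the Banach space of $L^2[0,1]$-valued measures on $S$, with norm $\|\Phi\|=\sup_{|g|\le1}\|\int g\,d\Phi\|_2$. Each $\mathcal R$ is a continuous $n$-linear map from $\mathcal M^n$ to $L^0$. The closed sets
$$\{\Phi\in\mathcal M^n:\mathbb P(|\mathcal R(\Phi)|>k)\le2^{-n-1}\text{ for all }\mathcal R\},\qquad k\ge1,$$
cover $\mathcal M^n$. By Baire's theorem one of them contains a ball, with center $\Phi^0$, say.

Now $\mathcal R(\Psi)$ is the alternating sum of the $2^n$ values of $\mathcal R$ at the points $(\Phi^0_j+\varepsilon_j\Psi_j)_j$, $\varepsilon\in\{0,1\}^n$. After rescaling, we obtain a constant $L$ such that
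$$\mathbb P(|\mathcal R(\Psi)|>L)\le\tfrac12\qquad\text{for all }\mathcal R,\text{ whenever }\max_j\|\Psi_j\|\le1.\tag{5}$$

*Second step: a moment inequality.* For finitely supported signed measures $x_1,\dots,x_n$, put $F(x)=\int f\,dx_1\cdots dx_n$. Let $x$ be random with finitely many values, and set
$$m=\mathbb E|F(x)|^{2/n},\qquad v=\max_j\sup_{|g|\le1}\mathbb E\Big(\int g\,dx_j\Big)^2.$$
We claim that $m\le L^{2/n}v$. We may assume $m>0$. Change the probability by the density $|F(x)|^{2/n}/m$, and put
$$\Psi_j=(m/v)^{1/2}\,|F(x)|^{-1/n}x_j.$$
Realized on $[0,1]$, these random measures have norm at most 1. A Riemann sum whose points $s_i$ include all their possible atoms has constant modulus $(m/v)^{n/2}$. So (5) proves the claim.

*Third step: separation.* Let $\mathcal K$ be the set of $n$-tuples $\Gamma$ of positive semidefinite kernels on $S$ with diagonals at most 1. It is convex, and compact for pointwise convergence. Write $\|x_j\|_{\Gamma_j}^2=\iint\Gamma_j\,dx_j\,dx_j$, and consider the continuous affine functions
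$$\Gamma\mapsto L^{2/n}\sum_j\|x_j\|^2_{\Gamma_j}-|F(x)|^{2/n}.$$
Since $\mathcal K$ contains $(g_j\otimes g_j)_j$ whenever $|g_j|\le1$, the second step shows that every convex combination of these functions is nonnegative somewhere on $\mathcal K$. By the minimax theorem, they are all nonnegative at a common point $\Gamma$.

By homogeneity, $|F(x)|\le Ln^{n/2}\prod_j\|x_j\|_{\Gamma_j}$. Take for $H_j$ the Hilbert space defined by the seminorm $\|\cdot\|_{\Gamma_j}$, for $U$ the extension of $F$, and for $a_j(s)$ the class of the Dirac mass at $s$. ∎

## 4. Random measures induced by a semimartingale

From now on, $n\ge2$ is fixed, $S=[0,1]$, and $X$ is a semimartingale with $X_0=0$, under the usual conditions. We refer to [9] and [17] for stochastic calculus. The random measure induced by $X$ is $\phi(A)=\int\mathbf 1_A\,dX$.

Let $(\beta,\langle X^c\rangle,\nu)$ be the characteristics of $X$ for the truncation $x\mathbf 1_{\{|x|\le1\}}$. The *clock* of $X$ is the predictable increasing process
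$$\Theta_t=\operatorname{Var}(\beta)_t+\langle X^c\rangle_t+\int_0^t\!\!\int(x^2\wedge1)\,\nu(ds,dx).$$

### 4.1. The Hu–Meyer formula for step kernels

The variations of $X$ are $X^{(1)}=X$, $X^{(2)}=[X]$ and $X^{(r)}_t=\sum_{s\le t}(\Delta X_s)^r$ for $r\ge3$. For a step kernel $g$ on $[0,1]^m$ and $\mathbf r=(r_1,\dots,r_m)$, define recursively
$$J_t^{\mathbf r}(g)=\int_0^tY_s\,dX_s^{(r_m)},\qquad Y_s=J_{s-}^{(r_1,\dots,r_{m-1})}(g(\cdot,s)),\tag{6}$$
with $Y=g$ when $m=1$. As $g$ has finitely many sections, $Y$ is predictable and locally bounded.

The Itô integral $I_m^{\mathbf r}(g)$ is the sum of the $m!$ iterated integrals at time 1 obtained by permuting simultaneously the variables of $g$ and the entries of $\mathbf r$.

**Lemma 4.1.** *Formula (1) holds for every step kernel.*

*Proof.* This is the usual product rule. Take $f=\mathbf 1_{A_1\times\cdots\times A_n}$ and $Z^i=\int\mathbf 1_{A_i}dX$. Itô's formula gives
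$$\prod_iZ^i_t=\sum_{\varnothing\ne B\subset\{1,\dots,n\}}\int_0^t\prod_{i\notin B}Z^i_{s-}\prod_{i\in B}\mathbf 1_{A_i}(s)\,dX_s^{(\#B)}.$$
Repeating this for the inner products yields one iterated integral for each partition $\sigma$ and each ordering of its blocks. Those with a given $\sigma$ add up to $I^{\overline\sigma}_{\#\sigma}(f\circ q_\sigma)$. ∎

### 4.2. An exponential inequality

**Definition 4.2.** Let $\ell\ge1$ be a predictable process and $K\ge1$. We say that $X$ is *$\ell$-bounded*, with constant $K$, if $|\Delta X|\le K$ and its canonical decomposition $X=M+V$ satisfies
$$\int_0^1\ell^{\,n-1}dD+\int_0^1\ell^{(n-1)/2}dR\le K,\tag{7}$$
where $D=[M]+\langle M\rangle$ and $R=D+[X]+\operatorname{Var}(V)$.

**Lemma 4.3.** *Assume that $\ell^{(n-1)/2}$ is $X$-integrable, and let $\varepsilon>0$. Outside an event of probability at most $\varepsilon$, $X$ coincides with an $\ell$-bounded semimartingale. The latter can be chosen so that the compensator of its process $R$ is dominated by $K\ell^{(n-1)/2}d\Theta$.*

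The proof is in the Appendix. Stochastic integrals are local, so the iterated integrals of the two processes agree a.s. on the event where the processes agree.

We also use the following inequality of Barlow, Jacka and Yor [1] (see also [4]). If $N$ is a locally square integrable martingale with $N_0=0$, then
$$\mathbb P\Big(\sup_t|N_t|\ge x,\ [N]_1+\langle N\rangle_1\le y^2\Big)\le2e^{-x^2/(2y^2)}.$$
For an $\ell$-bounded $X$ we have $|dX^{(r)}|\le K^{r-2}d[X]$ when $r\ge2$. Hence, for $1\le r\le n$ and $Y$ predictable and locally bounded,
$$\mathbb P\Big(\sup_t\Big|\int_0^tY\,dX^{(r)}\Big|>(\sqrt{2u}+K^n)y,\ \int Y^2dD\le y^2,\ \int|Y|\,dR\le y\Big)\le2e^{-u}.\tag{8}$$

The next result is the key estimate. The letter $c$ denotes constants, which in this proposition depend only on $n$ and $K$.

**Proposition 4.4.** *Let $X$ be $\ell$-bounded, $\mathcal P$ a finite Borel partition, $(p_C)_{C\in\mathcal P}$ a probability vector and $h\ge1$. Assume that*
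$$\mathbb E\int_CG_t\,e^{-h\ell_t}\,dR_t\le Kp_C\,\mathbb E\gamma\tag{9}$$
*whenever $C\in\mathcal P$, $G\ge0$ is predictable, and $G$ is bounded on $C$ by the random variable $\gamma$. Let $m\le n$, $\mathbf r\in\{1,\dots,n\}^m$, and let $g$ be a step kernel for $\mathcal P$ with $|g|\le1$. Then:*

(i) *The integrand $Y$ in (6) satisfies $|Y|\le c(h\ell+\zeta)^{(m-1)/2}$, for a predictable $\zeta\ge0$ with $\mathbb E\int e^\zeta dR\le c$.*

(ii) *For $u\ge1$,*
$$\mathbb P\Big(\sup_t|J^{\mathbf r}_t(g)|>c\sqrt u\,(h+u)^{(m-1)/2}\Big)\le ce^{-u}.$$

*Proof.* For $m=1$, (i) holds with $\zeta=0$. We show that (i) implies (ii), and that (ii) at order $m$ implies (i) at order $m+1$.

Assume (i). By Markov's inequality, $\int e^\zeta dR\le e^u$ outside an event of probability $ce^{-u}$. For $0\le q\le n$ we have $\zeta^q\le c(u^q+e^{\zeta-u})$, so $\int\zeta^qdR\le cu^q$ outside that event. Since $m\le n$ and $dD\le dR$, condition (7) then gives
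$$\int Y^2dD\le c(h+u)^{m-1},\qquad\int|Y|\,dR\le c(h+u)^{(m-1)/2}.$$
Now (ii) follows from (8).

Assume (ii) at order $m$, with constant $c_m$, and let $g$ have order $m+1$. For $s\in C$ we have $|Y_s|\le\xi_C$, where $\xi_C$ is the supremum of the modulus of the iterated integral of $g(\cdot,C)$. Put
$$\theta(y)=\tfrac12\big((y/c_m)^{2/m}-h\big)^+.$$
By (ii), $\mathbb P(\theta(\xi_C)>u/2)\le c_me^{-u}$ for $u\ge1$. Hence $\mathbb Ee^{\theta(\xi_C)}\le c$.

Define $\zeta=(\theta(|Y|)-h\ell)^+$. Then $|Y|\le c_m(3h\ell+2\zeta)^{m/2}$, and by (9),
$$\mathbb E\int e^\zeta dR\le K+\sum_C\mathbb E\int_Ce^{\theta(|Y|)}e^{-h\ell}dR\le K+K\sum_Cp_C\,\mathbb Ee^{\theta(\xi_C)}\le c.\qquad∎$$

## 5. The Hu–Meyer formula: Measures

**Theorem 5.1.** *Assume that $d\Theta_t=a_t\,\lambda(dt)$, where $a$ is predictable and $\lambda$ is a deterministic probability. Assume also that $(\log(e+a))^{(n-1)/2}$ is $X$-integrable. Then $\phi$ is good up to order $n$, its diagonal measures are $\Delta_r(A)=\int\mathbf 1_A\,dX^{(r)}$, and (1) holds for every bounded Borel $f$. The Itô integrals in (1) extend those of Section 4.1.*

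*Proof.* Put $\ell=\log(e+a)$, and take all processes constant after time 1.

*First step.* We prove the following claim, for $m\le n$, $\mathbf r\in\{1,\dots,n\}^m$ and $0<t\le2$.

> If the step kernels $g_k$ satisfy $|g_k|\le1$ and tend to 0 in $\lambda^{\otimes m}$-measure on $\{t_1<\dots<t_m<t\}$, then $J^{\mathbf r}_{t-}(g_k)\to0$ in probability.

It suffices to prove this for the $\ell$-bounded process given by Lemma 4.3. Since $\ell^{(n-1)/2}a\,e^{-2\ell}$ is bounded, (9) holds for *every* partition with $h=2$ and $p_C=\lambda(C)$, after enlarging $K$. Moreover, on the predictable sets, the finite measure $d\mathbb P\,dR$ is absolutely continuous with respect to $\mathbb P\otimes\lambda$.

Let $Y^k$ be the integrand in (6) for $g_k$. We argue by induction on $m$, and we may pass to subsequences. For $\lambda$-almost every $s<t$, we have $Y^k_s\to0$ in probability along a subsequence. This is clear if $m=1$. If $m>1$, Fubini's theorem provides a subsequence along which almost every section $g_k(\cdot,s)$ tends to 0 in measure on $\{t_1<\dots<t_{m-1}<s\}$, and the induction hypothesis applies.

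Thus $Y^k\mathbf 1_{[0,t)}\to0$ in measure for $d\mathbb P\,dR$. By Proposition 4.4(i) and (7), the sequence $(Y^k)^2$ is uniformly integrable for $d\mathbb P\,dD$, and $|Y^k|$ is uniformly integrable for $d\mathbb P\,dR$. Therefore
$$\mathbb E\int_{[0,t)}(Y^k)^2dD+\mathbb E\int_{[0,t)}|Y^k|\,dR\to0,$$
which proves the claim.

*Second step.* Every bounded Borel kernel is the limit in $\lambda^{\otimes m}$-measure of uniformly bounded step kernels. By the claim with $t=2$, $J_1^{\mathbf r}$ extends to a linear map on bounded Borel kernels that is continuous for bounded convergence in measure. So $C\mapsto J_1^{\mathbf r}(\mathbf 1_C)$ is a random measure carried by $\{t_1<\dots<t_m\}$.

With $f=\mathbf 1_C$, the right-hand side of (1) is therefore a random measure, and its term of index $\sigma$ is carried by $S^n_\sigma$. By Lemma 4.1 this random measure is $\phi^{\otimes n}$. The same argument applies to the lower orders. Restricting to $S^n_\sigma$ identifies each term with the one in Proposition 2.2. The partitions with one block give the diagonal measures. ∎

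The powers of the logarithm are exact, both for the martingale part and for the drift. To see this we use the elementary bound
$$\mathbb P\Big(\max_{j\le N}G_j<\sqrt{\log N}\Big)\le e^{-N^{1/3}}\qquad(N\text{ large}),\tag{10}$$
valid for independent standard Gaussian variables. Let $W$ be a Brownian motion.

**Theorem 5.2.** *Let $\alpha\ge0$ be integrable on $[0,1]$. There is a predictable process $a\ge0$, equal to 1 on $[0,\frac12]$, such that*
$$\operatorname{Leb}\{t>\tfrac12:a_t>x\}\le\operatorname{Leb}\{\alpha>x\}\qquad\text{for all }x>0,$$
*and with the following properties.*

(i) *If $\int\alpha\log^{n-1}(e+\alpha)=\infty$, then $\phi^{\otimes n}$ does not exist for $X=\int\sqrt a\,dW$.*

(ii) *If $\int\alpha\log^{(n-1)/2}(e+\alpha)=\infty$, then $\phi^{\otimes n}$ does not exist for $X_t=W_{t\wedge1/2}+\int_{t\wedge1/2}^ta_s\,ds$.*

*Proof.* Put $m_k=\operatorname{Leb}\{2^k\le\alpha<2^{k+1}\}$ and $N_k=\lceil2^{k/2}\rceil$. Then $\sum N_km_k<\infty$. For a large $k_0$ we can therefore choose disjoint intervals $T_{k,j}\subset(\frac12,1]$ of length $m_k$, for $k\ge k_0$ and $j\le N_k$.

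Let $e_{k,j}$ be distinct Rademacher functions of $[0,\frac12]$, extended by zero. The variables $G_{k,j}=\int e_{k,j}\,dW$ are independent centered Gaussians with a common variance. Let $G_k=G_{k,j_k}$ be the largest one for a given $k$. By (10), a.s. $G_k\ge c\sqrt k$ for all large $k$, with $c>0$.

Set $a=2^k$ on $T_{k,j_k}$, and $a=0$ on the rest of $(\frac12,1]$. This process is predictable and satisfies the required bound. The step kernels
$$g_N=\sum_{k=k_0}^N\sum_{j\le N_k}e_{k,j}^{\otimes(n-1)}\otimes\mathbf 1_{T_{k,j}}$$
are bounded by 1.

In case (i), given the past at time $\frac12$, the variable $I_n^S(g_N)$ is Gaussian with variance $\sum_{k\le N}2^km_kG_k^{2(n-1)}$. This tends to infinity, because $\sum2^km_kk^{n-1}=\infty$. In case (ii), $I_n^S(g_N)=\sum_{k\le N}2^km_kG_k^{n-1}\to\infty$.

In both cases $I_n^S(g_N)$ is unbounded in probability. By Theorem 2.1, $\phi^{\otimes n}$ cannot be a random measure. ∎

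**Remark 5.3.** Take $\alpha$ in $L\log^{n-1}L$ but not in $L\log^nL$. Theorems 5.1 and 5.2 give a continuous martingale that is good up to order $n$ and not up to order $n+1$. So no finite order of goodness implies the next one.

## 6. Multiple Stratonovich integral for an arbitrary semimartingale

A *modulus* is a concave nondecreasing function $\omega$ with $\omega(0)=\omega(0+)=0$. Let $C^\omega$ be the class of kernels such that $|f(s)-f(t)|\le c\,\omega(\max_i|s_i-t_i|)$ for some $c$.

For a map $\kappa:[0,1]\to[0,1]$, write $f_\kappa(t)=f(\kappa(t_1),\dots,\kappa(t_n))$. A *tagging* is a map $\kappa$ that sends each interval of a finite subdivision to one point of its closure. Thus $I_n^S(f_\kappa)$ is an ordinary Riemann sum of $f$ against products of increments of $X$.

**Theorem 6.1.** *For a modulus $\omega$, the following are equivalent.*

(a) *Condition (2) holds.*

(b) *For every semimartingale $X$ and every $f\in C^\omega$, the sums $I_n^S(f_\kappa)$ converge in probability as the mesh tends to 0.*

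(c) *For every continuous martingale $X$ and every $f\in C^\omega$, these sums are bounded in probability along each sequence of taggings with mesh tending to 0.*

*When these conditions hold, the Itô integrals $I^{\overline\sigma}_{\#\sigma}((f\circ q_\sigma)_\kappa)$ also converge, and the limits satisfy the Hu–Meyer formula (1).*

*Proof.* Put $\delta_k=2^{-2^k}$. The substitution $x=\log(1/\delta)$ and Cauchy condensation show that (2) is equivalent to
$$\sum_k\omega(\delta_k)\,2^{k(n-1)/2}<\infty.\tag{11}$$
The implication (b)⇒(c) is clear.

(a)⇒(b). We have $f_\kappa\circ q_\sigma=(f\circ q_\sigma)_\kappa$ and $f\circ q_\sigma\in C^\omega$. By Lemma 4.1, both (b) and the last assertion will follow if $J(f_\kappa):=J_1^{\mathbf r}(f_\kappa)$ converges for each kernel $f\in C^\omega$ of order $m\le n$. By Lemma 4.3 with $\ell=1$, we may assume that $X$ is $1$-bounded.

For a partition with $N$ cells, (9) holds with $p_C=1/N$ and $h=1+\log N$, simply because $R_1\le K$. Suppose that two Borel maps $\kappa,\kappa'$ take at most $N$ values each and differ by at most $\delta$. Applying Proposition 4.4(ii) to the partition that they generate gives
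$$\|J(f_\kappa)-J(f_{\kappa'})\|_2\le c\,\omega(\delta)(1+\log N)^{(n-1)/2}.\tag{12}$$

Let $\rho_j(t)=\delta_j\lceil t/\delta_j\rceil$, and let $\kappa$ be a tagging of mesh at most $\delta_k$. Then $|\rho_k\circ\kappa-\rho_k|\le\delta_k$ and $|\rho_{j+1}\circ\kappa-\rho_j\circ\kappa|\le\delta_j$. Moreover $J(f_{\rho_j\circ\kappa})\to J(f_\kappa)$ as $j\to\infty$, because $\kappa$ takes finitely many values. Summing (12) along this chain, we get
$$\|J(f_\kappa)-J(f_{\rho_k})\|_2\le c\sum_{j\ge k}\omega(\delta_j)\,2^{j(n-1)/2}.$$
By (11), the family $J(f_\kappa)$ is Cauchy as the mesh tends to 0.

(c)⇒(a). Suppose that (11) fails. We construct a counterexample in three steps.

*First step: the kernel.* We build a tree of closed intervals. The root is $[\frac34,\frac34+\delta_2]$ and has level 2. An interval of level $k$ has length $\delta_k$. Cut it into $1/\delta_k$ equal pieces, and take as its children the pieces numbered $2,6,10,\dots$.

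For $v$ of level $k\ge3$, put $\psi_v(t)=(1-\operatorname{dist}(t,v)/\delta_k)^+$. The functions of a given level have disjoint supports. Each $\psi_v$ is supported in the parent of $v$ and vanishes at the left endpoint of that parent.

Number the intervals level by level, so that $v$ of level $k$ receives a number $j(v)\le1/\delta_k$. The functions $e_v(s)=\sin(2\pi j(v)s)\mathbf 1_{[0,1/2]}(s)$ are orthogonal and have equal norms. Define
$$f=\sum_{k\ge3}b_kf_k,\qquad f_k=\sum_{v\text{ of level }k}e_v^{\otimes(n-1)}\otimes\psi_v,\qquad b_k=\omega(\delta_{k+1})-\omega(\delta_{k+2}).$$

The kernel $f_k$ is bounded by 1 and has Lipschitz constant at most $c/\delta_k$. Consider two points at distance $\delta$. The levels with $\delta_{k+1}\le\delta$ contribute at most $2\omega(\delta)$ to the increment of $f$. By concavity and $\delta_{k+1}=\delta_k^2$, any other level contributes at most
$$c\,\omega(\delta_{k+1})\,\delta/\delta_k\le c\,\omega(\delta)\,\delta_k.$$
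Hence $f\in C^\omega$. Also, since $\omega(\delta_{k+1})=\sum_{j\ge k}b_j$ and (11) fails, an exchange of sums gives
$$\sum_kb_k\,2^{k(n-1)/2}=\infty.\tag{13}$$

*Second step: the martingale.* Let $G_v=\int e_v\,dW$. Select the root. For each selected interval, split its children into two halves, and select in each half the child with the largest $G_v$. By (10) and the Borel–Cantelli lemma, there is $c>0$ such that a.s., for all large $k$, every selected $v$ of level $k$ satisfies $G_v\ge c\,2^{k/2}$.

Let $\mu$ be the random probability that gives equal mass to the selected intervals of each level. It has no atoms and is known at time $\frac12$. With an independent Brownian motion $W'$, put
$$X_t=W_{t\wedge1/2}+W'_{\mu([0,t])}.$$
This is a continuous martingale in its augmented natural filtration.

*Third step: divergence.* For $v$ of level $k$, let $v_3,\dots,v_k=v$ be its ancestors from level 3 on, and put $y_v=\sum_{j=3}^kb_jG_{v_j}^{n-1}$. By (13), the minimum of $y_v$ over the selected intervals of level $k$ tends a.s. to $+\infty$.

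Take a subdivision of mesh at most $\delta_k$ that has $\frac12$ as a division point and in which each interval of level $k$ is one cell. Tag it by left endpoints. At the left endpoint of $v$, the functions $\psi_{v_j}$ equal 1 and all the others vanish. After time $\frac12$, $X$ moves only on the selected intervals. So, if we refine the subdivision on $[0,\frac12]$ alone, the Riemann sum converges in probability to
$$Z_k=\sum_{v\text{ selected, of level }k}y_v\,\phi(v).$$

Given $W$, the variable $Z_k$ is centered Gaussian with variance $\sum y_v^2\mu(v)$, which tends to infinity. Thus $|Z_k|\to\infty$ in probability. Choosing for each $k$ a fine enough subdivision of $[0,\frac12]$, we contradict (c). ∎

**Remarks 6.2.**

(1) For $\omega(\delta)=|\log\delta|^{-\gamma}$ near 0, the condition is $\gamma>(n-1)/2$.

(2) By (11) and (12), the sums $I_n^S(f_{\rho_k})$ converge almost surely. The Stratonovich integral of $f$ is therefore given by a single Borel functional of the path, valid under all semimartingale laws.

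## 7. Special cases

### 7.1. Lévy processes and Itô semimartingales

Let $X$ be a Lévy process with all moments, and let $K_r$ be the cumulants of $X_1$. Its $k$th moment measure is $\sum_{\pi\in\Pi_k}\big(\prod_{B\in\pi}K_{\#B}\big)\lambda_\pi$, where $\lambda_\pi$ is the image of Lebesgue measure under $q_\pi$. So Theorem 3.1 applies with $\mathbb Q=\mathbb P$ and $\Lambda_n\le c\sum_{\sigma\in\Pi_n}\lambda_\sigma$. Together with the identification of the diagonal measures in Theorem 5.1, this recovers the main theorem of [6].

More generally, suppose that $d\Theta=a\,dt$ and that $\int_0^1a_t^{1+\varepsilon}dt<\infty$ a.s. for some $\varepsilon>0$. Then Theorem 5.1 applies at all orders. This includes stochastic integrals of locally bounded predictable processes against any Lévy process.

### 7.2. Gaussian measures and measures with positive moments

A centered Gaussian random measure is good if and only if its covariance has bounded variation. Sufficiency follows from (4) and Wick's formula. Conversely, a set of Gaussian polynomials of degree two that is bounded in probability is bounded in $L^2$, so the existence of $\Phi^{\otimes2}$ gives (4) for $k=2$. In contrast with Remark 5.3, order two decides all the others.

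If $\Phi$ has all moments and $\mathbb E\prod_i\Phi(A_i)\ge0$ for all choices of sets, the sum in (4) equals $\mathbb E[\Phi(S)^k]$. Hence $\Phi$ is good. This covers fractional Brownian motion with index $H>\frac12$ and all Hermite processes, whose Wiener–Itô kernels are nonnegative.

### 7.3. Double integrals of continuous martingales

Meyer's formulation allows random kernels. In that setting we obtain a necessary and sufficient condition at order two, with no absolute continuity of the clock.

Let $M$ be a nonzero continuous local martingale with $M_0=0$, and put $\Theta=\langle M\rangle$. A *simple predictable kernel* has the form $f=\sum_{i<j}\xi_{ij}\mathbf 1_{T_i\times T_j}$, where the $T_i=(t_{i-1},t_i]$ form a subdivision and $\xi_{ij}$ is $\mathcal F_{t_{i-1}}$-measurable. Its double integral is $\int Y^f dM$, with $Y^f_t=\int f(s,t)\,dM_s$. We call $M$ a *double integrator* if these double integrals, for $|f|\le1$, are bounded in probability.

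On $\Omega\times[0,1]$, let $\tau$ be the second coordinate and let $\widehat{\mathbb P}$ be the probability proportional to $d\mathbb P\,e^{-\Theta_t}d\Theta_t$. Let $(\mathcal G_s)$ be the usual augmentation of $\mathcal F_s\vee\sigma(\tau)$. Thus a time is sampled from the clock and revealed at the start.

**Proposition 7.1.** *$M$ is a double integrator if and only if $\widehat M_s=M_{s\wedge\tau}$ is a $(\widehat{\mathbb P},\mathcal G)$-semimartingale and the total variation $v(\omega,t)$ of its drift satisfies $\int_0^1v(t)^2d\Theta_t<\infty$ a.s.*

*Proof.* First, $M$ is a double integrator if and only if
$$\Big\{\int(Y^f)^2d\Theta:|f|\le1\Big\}\text{ is bounded in probability.}\tag{14}$$
Lenglart's inequality gives one direction. For the other, multiply $f$ by independent signs attached to the intervals $T_j$ of the second variable. Fubini's theorem and the Paley–Zygmund inequality bound $\sum_j(\int_{T_j}Y^fdM)^2$ in probability, uniformly in $f$ and in the subdivision. Refining the subdivision gives (14).

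Next, suppose that $\widehat M$ is a semimartingale, with martingale part $N$. Then $\langle N\rangle_s=\Theta_{s\wedge\tau}$. By stopping, every $\mathcal G$-predictable $H$ with $|H|\le1$ satisfies
$$\widehat{\mathbb E}\Big[\Big(\int_0^1H\,dN\Big)^2;\ \Theta_\tau\le k\Big]\le k.$$
Regarding $\int_0^1H\,dN$ as a function of $(\omega,t)$, we deduce that
$$\Big\{\int\Big(\int_0^1H\,dN\Big)^2d\Theta:|H|\le1\Big\}\text{ is bounded in }\mathbb P\text{-probability.}\tag{15}$$
Since $Y^f_\tau=\int f(s,\tau)\,d\widehat M_s$, the condition on $v$ and (15) imply (14). This proves sufficiency.

Conversely, assume (14). The variables $Y^f_\tau$ are then bounded in $\widehat{\mathbb P}$-probability. Their closure contains every elementary $\mathcal G$-integral $\int H\,d\widehat M$ with $|H|\le1$. To see this, shift the times slightly to remove the right-continuous augmentation, approximate the coefficients by step functions of $\tau$, and refine the subdivision. The interval containing $\tau$ is negligible by continuity of $M$.

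By the Bichteler–Dellacherie theorem, $\widehat M$ is a semimartingale. The closure then contains $\int H\,d\widehat M$ for every predictable $|H|\le1$. Taking for $H$ the sign of the drift, we find that it contains $v+\int_0^1H\,dN$. By Fatou's lemma and (14), this function is a.s. in $L^2(d\Theta)$. By (15), so is $v$. ∎

*Final remark.* Theorems 3.1 and 3.2 and Proposition 7.1 characterize individual integrators or kernels. The conditions of Theorems 5.1 and 6.1 are optimal for classes defined by the size of the clock density or by a modulus of continuity. They are not necessary for each particular process or kernel, and we have no analogue of Proposition 7.1 for $n\ge3$.

## Appendix: Proof of Lemma 4.3

Put $H=\ell^{(n-1)/2}$ and, for $L\ge1$,
$$X^L_t=X_t-\sum_{s\le t}\Delta X_s\mathbf 1_{\{|H_s\Delta X_s|>L\}}.$$
Since $\int H\,dX$ is càdlàg, the sum is finite and $\mathbb P(X^L=X)\to1$ as $L\to\infty$.

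Both $X^L$ and $\int H\,dX^L$ have jumps bounded by $L$, so they are special semimartingales. By [2], if $X^L=M+V$ is the canonical decomposition of the first, then $\int H\,dM+\int H\,dV$ is that of the second. In particular $|H\Delta M|\le2L$ and $|H\Delta V|\le L$.

With $D$ and $R$ defined from $X^L$, the increasing process $\int H^2dD+\int H\,dR$ is therefore finite and has bounded jumps. Stop $X^L$ when this process first exceeds a constant. The result is $\ell$-bounded. If $L$ and then the constant are large, it coincides with $X$ outside an event of probability at most $\varepsilon$.

It remains to bound the compensator of $R$. The compensator of $[X^L]$ is
$$\langle M\rangle+[V]=\langle X^c\rangle+x^2\mathbf 1_{\{|Hx|\le L\}}*\nu,$$
which is dominated by $L^2d\Theta$. Furthermore,
$$V-\beta=x\big(\mathbf 1_{\{|Hx|\le L\}}-\mathbf 1_{\{|x|\le1\}}\big)*\nu,$$
and the modulus of the last integrand is at most $(L+H)(x^2\wedge1)$. So the compensator of $R$ is dominated by $(3L^2+1+L+H)\,d\Theta$, which is at most $KH\,d\Theta$ for large $K$. ∎
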